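\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Orthocomplementation in associative geometries]
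{Orthocomplementation in associative geometries: a direct proof of the
semigroup completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon complete the classical groups and their
\emph{homotopes} to semigroups by showing that orthocomplementation is an
\emph{involution} of the Grassmannian geometry. We deduce their theorem
from the definition of the product map, using one bilinear identity and
one factorization of a linear form. No calculus of linear relations is
needed. We also show that the conjectured extension to Hilbert
Lagrangians fails.
\end{abstract}

\maketitle

\section*{Introduction: Semigroup hulls revisited}

This note concerns two facts established by W.\ Bertram and M.\ Kinyon
in \cite{BeKi10b}:
\begin{enumerate}
\item
passing to orthogonal complements reverses the quintary product $\Gamma$
of a finite-dimensional Grassmannian, whatever the relative position of
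the five arguments;
\item
consequently, the laws of the orthogonal, symplectic and unitary groups,
and of their contractions, extend to semigroup laws on Lagrangian
varieties.
\end{enumerate}
These are Theorem 5.6 and Corollary 5.10 of that paper, and the difficulty
lies in (1). Our aim is to give a proof of (1) that is a few lines long.
We describe the groups first in matrix terms, and then geometrically.

\subsection{The affine picture}

Let $\B$ be a skew-field and $A \in M(q,p;\B)$. The product
$$
X \cdot_A Z := X + Z - XAZ
$$
is a group law on
$$
\Gl_{p,q}(A;\B) := \{ X \in M(p,q;\B) \mid 1-AX \mbox{ is invertible} \}.
$$
Suppose that $\B$ carries an involution, write $X^*$ for the conjugate
transpose, and let $p=q=n$ and $A^*=\eps A$ with $\eps = \pm 1$. Then there
is a subgroup
$$
\UU_n^\eps(A;\B) := \{ X \in \Gl_{n,n}(A;\B) \mid X^* + \eps X = X^*AX \},
$$
defined equivalently by $\eps X^*$ being the $\cdot_A$-inverse of
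$X$.\footnote{This is the definition in the text of \cite{BeKi10b},
Section 0.2. In the symplectic case, the table given there displays the
equation for $-A$.}
For invertible $A$, the map $X \mapsto 1-XA$ identifies this subgroup with
the isometry group of $A$; thus one obtains the orthogonal, symplectic and
unitary groups. For arbitrary $A$ one speaks of their \emph{homotopes}.

\subsection{The projective picture}

Replacing matrices by their graphs turns $\cdot_A$ into a special case of a
product $\Gamma(x,a,y,b,z)$ of five submodules of a module. Its elements are
the sums
$$
\xi + \eta + \zeta \qquad (\xi \in x,\ \eta \in y,\ \zeta \in z)
$$
subject to two linear constraints, $\xi+\eta \in a$ and $\eta + \zeta \in b$.
A linear form that vanishes on all these sums must be a combination of the
constraints. Comparing the coefficients of $\xi$, $\eta$ and $\zeta$, one
finds the same two constraints again, with $a$ and $b$ interchanged. This is
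the whole proof of (1).

\subsection{Contents}

Chapter 1 defines $\Gamma$ and, to keep the note self-contained, reproves its
semitorsor and torsor laws. Chapter 2 contains the main result (Theorem
\ref{main}), whose proof uses only the definition of $\Gamma$, and its
``restricted'' version over rings (Theorem \ref{restricted}). In Chapter 3 we
obtain the semigroup completions (Corollary \ref{hull}) and locate the matrix
groups in them (Proposition \ref{matrix}). Chapter 4 gives a counterexample to
the conjecture closing Chapter 5 of \cite{BeKi10b}.

\subsection{Related work}

The map $\Gamma$ and Lemma \ref{laws} come from \cite{BeKi10a} (see also
\cite{Be12}); the involution theorems and the completions come from
\cite{BeKi10b}, with Neretin's categories of linear relations \cite{Ner96} as
a precursor. The only proof of (1) that we know of is the original one. It
develops a theory of generalized projections, expresses $\Gamma$ through them,
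and computes adjoints by means of a dimension count and Arens' theorem on the
adjoint of a product \cite{Ar61}. It then applies an inversion formula from
\cite{BeKi10a}, and ends by conjugating an auxiliary projection. That last
step could be replaced by the functoriality of duality for linear relations
(see \cite{We15}, Proposition 3.7), but the other steps would remain. The
proof below uses none of them, and it does not use functoriality.

Factoring a linear form through a system of constraints is, of course, a
standard device. Weinstein \cite{We15} stresses that extension of linear forms
is what makes duality functorial, and the same device underlies general rules
for dualizing linear conditions, such as elementary duality of positive
primitive formulas (\cite{Pr09}, Section 1.3) and the duality of implicit
linear algebra \cite{Na16}. Our identity (\ref{identity}) can be read as a
case of Tellegen's network theorem \cite{Te52}; for networks and planar
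duality in the study of submodule lattices, see \cite{Ha85} and \cite{Cz26}.
What we contribute is the observation that, applied directly to the two
constraints defining $\Gamma$, this device proves the theorem at once.
Finally, it is known that Lagrangian relations compose badly in infinite
dimension (\cite{CC18}, \cite{Lu22}); Chapter 4 exhibits this phenomenon for
$\Gamma$.

\begin{notation}
We let $\B$ be a unital associative algebra over a commutative ring $\K$, and
$W$ a right $\B$-module. The set of submodules of $W$ is $\cX=\Gras(W)$. We
write $x \top a$ if $W = x \oplus a$, and put
$C_a := \{x \in \cX \mid x \top a\}$ and $C_{ab} := C_a \cap C_b$.
\end{notation}

\section{The product map}

\begin{definition}
For $x,a,y,b,z \in \cX$, a \emph{chain} is a triple
$(\xi,\eta,\zeta) \in x \times y \times z$ with $\xi+\eta \in a$ and
$\eta+\zeta \in b$. The \emph{product map} assigns to the five submodules the
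submodule of all sums of chains:
\begin{equation}\label{Gamma}
\Gamma(x,a,y,b,z) := \left\{ \xi+\eta+\zeta \ \left| \
\begin{array}{c}
\xi \in x,\ \eta \in y,\ \zeta \in z, \\
\xi+\eta \in a,\ \eta+\zeta \in b
\end{array} \right. \right\}.
\end{equation}
\end{definition}

This is formula (5.1) of \cite{BeKi10b}, where the sums $\xi+\eta$ and
$\eta+\zeta$ are called $\alpha$ and $\beta$. Reading chains backwards, we see
that
\begin{equation}\label{sym}
\Gamma(x,a,y,b,z)=\Gamma(z,b,y,a,x).
\end{equation}

\begin{lemma}\label{laws}
Fix $a,b \in \cX$ and write $(xyz):=\Gamma(x,a,y,b,z)$.
\begin{enumerate}
\item
$\cX$ is a \emph{semitorsor}: for all $x_1,\ldots,x_5 \in \cX$,
$$
((x_1x_2x_3)x_4x_5) = (x_1(x_4x_3x_2)x_5) = (x_1x_2(x_3x_4x_5)).
$$
\item
If $y \in C_{ab}$, then $(yyz)=z=(zyy)$ for all $z \in \cX$. If
$x,y,z \in C_{ab}$, then $(xyz) \in C_{ab}$. Thus $C_{ab}$ is a
\emph{torsor}: for each $o \in C_{ab}$ it is a group with product $(xoz)$ and
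unit $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum of a chain is congruent to its last entry modulo $a$, and to its
first entry modulo $b$. Hence each of the three expressions is the set of sums
$p_1+\cdots+p_5$ with $p_i \in x_i$ and
$$
p_1+p_2 \in a, \quad p_2+p_3 \in b, \quad p_3+p_4 \in a, \quad p_4+p_5 \in b.
$$

(2) If $x,y \in C_{ab}$, each $\zeta \in z$ ends exactly one chain, because
$y \top b$ determines $\eta$ and then $x \top a$ determines $\xi$. So
$(xyz)=\{\zeta+f(\zeta) \mid \zeta \in z\}$, where $f:z \to a$ is the linear
map $\zeta \mapsto \xi+\eta$. If $x=y$, then $f$ takes values in
$y \cap a = 0$, whence $(yyz)=z$. If $z \top a$, then $(xyz)$ is a graph over
$z$ and hence a complement of $a$. The remaining two claims, $(zyy)=z$ and
$(xyz) \top b$, follow by (\ref{sym}).
\end{proof}

\section{Involutions from forms}

From now on $\B$ has an involution $r \mapsto \overline r$, and $W$ carries a
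Hermitian ($\eps=1$) or skew-Hermitian ($\eps=-1$) form, that is, a biadditive
map $W \times W \to \B$ with
$$
\form{vr}{ws}=\overline r \form{v}{w} s, \qquad
\form{w}{v}=\eps \, \overline{\form{v}{w}}.
$$
We put $x^\perp := \{v \in W \mid \form{v}{x}=0\}$. The form is
\emph{non-degenerate} if $W^\perp=0$.

\subsection{The main theorem}

\begin{definition}
An \emph{involution} of $\cX$ is a map $\tau:\cX \to \cX$ with
$\tau^2=\mathrm{id}$ such that, for all $x,a,y,b,z \in \cX$,
\begin{equation}\label{invol}
\tau\bigl(\Gamma(x,a,y,b,z)\bigr)=\Gamma(\tau x,\tau b,\tau y,\tau a,\tau z).
\end{equation}
By (\ref{sym}), the right hand side is also
$\Gamma(\tau z,\tau a,\tau y,\tau b,\tau x)$.
\end{definition}

\begin{theorem}\label{main}
Let $W$ be a right $\B$-module with a Hermitian or skew-Hermitian form.
\begin{enumerate}
\item
Any five submodules $x,a,y,b,z$ satisfy
$$
\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp) \subset
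\Gamma(x,a,y,b,z)^\perp .
$$
\item
If $\B$ is a skew-field, $W=\B^n$ and the form is non-degenerate, then the two
sides are equal, and $x \mapsto x^\perp$ is an involution of $\cX$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By biadditivity, any six vectors satisfy
\begin{equation}\label{identity}
\begin{split}
\form{\xi'+\eta'+\zeta'}{\xi+\eta+\zeta}
={}& \form{\eta'+\zeta'}{\xi+\eta} + \form{\xi'+\eta'}{\eta+\zeta} \\
&+ \form{\xi'}{\xi} - \form{\eta'}{\eta} + \form{\zeta'}{\zeta}.
\end{split}
\end{equation}
If $(\xi,\eta,\zeta)$ is a chain for $(x,a,y,b,z)$ and $(\xi',\eta',\zeta')$
is a chain for $(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)$, all five terms on
the right vanish.

(2) Here every linear form on $W$ is $\form{v}{\cdot\,}$ for some $v$, and
$x^{\perp\perp}=x$ for all $x$. Let $\omega' \in \Gamma(x,a,y,b,z)^\perp$. The
chains are the kernel of
$$
T: x \times y \times z \to W/a \times W/b, \qquad
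(\xi,\eta,\zeta) \mapsto (\xi+\eta,\ \eta+\zeta),
$$
so the linear form $\form{\omega'}{\xi+\eta+\zeta}$ vanishes on $\ker T$. It
therefore descends to the image of $T$, and extends from there to
$W/a \times W/b$. In other words, there are $\alpha' \in a^\perp$ and
$\beta' \in b^\perp$ with
$$
\form{\omega'}{\xi+\eta+\zeta}=\form{\alpha'}{\xi+\eta}+\form{\beta'}{\eta+\zeta}
\qquad \mbox{on all of } x \times y \times z .
$$
Setting two of the three variables equal to zero, we get
$$
\xi':=\omega'-\alpha' \in x^\perp, \quad
\eta':=\alpha'+\beta'-\omega' \in y^\perp, \quad
\zeta':=\omega'-\beta' \in z^\perp .
$$
Since $\xi'+\eta'=\beta' \in b^\perp$ and $\eta'+\zeta'=\alpha' \in a^\perp$,
this is a chain for $(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)$, and its sum
is $\omega'$.
\end{proof}

\subsection{The restricted version over rings}

Part (1) also yields the other involution theorem of Bertram and Kinyon
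(\cite{BeKi10b}, Theorem 2.2), which is proved there by a separate
computation. It involves the \emph{dilations}, defined for $x,y \in C_a$ and
$r \in \K$ by
$$
\Pi_r(x,a,y):=\{\xi+\alpha r \mid \xi \in x,\ \alpha \in a,\ \xi+\alpha \in y\}.
$$
Since $y$ is the graph of a linear map $x \to a$, so is $\Pi_r(x,a,y)$, which
therefore belongs to $C_a$. As in the original proof, we take non-degeneracy
over a ring to mean that the Gram matrix is invertible.

\begin{theorem}\label{restricted}
Let the involution of $\B$ be $\K$-linear, and let $W=\B^n$ carry a Hermitian
or skew-Hermitian form with invertible Gram matrix. Then $\perp$ is a
\emph{restricted involution} of the set of complemented submodules: it has
order two, preserves transversality, satisfies (\ref{invol}) for
$x,y,z \in C_{ab}$, and satisfies
$\Pi_r(x,a,y)^\perp=\Pi_r(x^\perp,a^\perp,y^\perp)$ for $x,y \in C_a$.
\end{theorem}

\begin{proof}
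Let $x \top a$. Every linear form on $W$ is uniquely the sum of one vanishing
on $x$ and one vanishing on $a$. As the Gram matrix is invertible, this says
that $x^\perp \top a^\perp$. Likewise $x^{\perp\perp} \top a^{\perp\perp}$,
and the inclusions $x \subset x^{\perp\perp}$, $a \subset a^{\perp\perp}$
force $x^{\perp\perp}=x$.

In each of the two remaining identities, both sides are now complements of
$a^\perp$ (for $\Gamma$, by Lemma \ref{laws}). Nested complements of the same
submodule are equal, so one inclusion suffices. For $\Gamma$ it is Theorem
\ref{main}(1). For $\Pi_r$, take $\xi,\alpha$ as in the definition, and
$\xi' \in x^\perp$, $\alpha' \in a^\perp$ with $\xi'+\alpha' \in y^\perp$.
Then
\[
\form{\xi'+\alpha' r}{\xi+\alpha r}
= \bigl(\form{\xi'}{\alpha}+\form{\alpha'}{\xi}\bigr) r
= \form{\xi'+\alpha'}{\xi+\alpha}\, r = 0 . \qedhere
\]
\end{proof}

\section{Completion of the classical torsors}

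In this chapter $\B$ is a skew-field, $W$ has finite dimension, and forms are
non-degenerate.

\subsection{The Lagrangian semitorsors}

\begin{definition}
The \emph{Lagrangian variety} is $\cY:=\{x \in \cX \mid x^\perp=x\}$. For
$a \in \cX$, the \emph{classical torsor} with parameter $a$ is
$\cG(a):=\cY \cap C_a$.
\end{definition}

In \cite{BeKi10b} this torsor is denoted by $\cG(\tau;a)$, with $\tau$ the
orthocomplementation map.

\begin{corollary}\label{hull}
For every $a \in \cX$, the product $(xyz)=\Gamma(x,a,y,a^\perp,z)$ makes $\cY$
a semitorsor containing $\cG(a)$ as a subtorsor. In particular, for
$o \in \cG(a)$, the group $(\cG(a),o)$ is a subgroup of the monoid $\cY$ with
product $(xoz)$ and unit $o$. For $\B=\R$, $\C$ or $\HH$, with an
$\R$-linear involution, $\cY$ is compact and $\cG(a)$ is open in it.
\end{corollary}

\begin{proof}
For $x,y,z \in \cY$, Theorem \ref{main} gives
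$$
\Gamma(x,a,y,a^\perp,z)^\perp=\Gamma(x,a^{\perp\perp},y,a^\perp,z)
=\Gamma(x,a,y,a^\perp,z),
$$
so $\cY$ is stable under the product. A Lagrangian transversal to $a$ is also
transversal to $a^\perp$, so $\cG(a)=\cY \cap C_{a,a^\perp}$. The algebraic
claims now follow from Lemma \ref{laws}. Finally, $\cY$ is the closed subset
of the compact Grassmannian formed by the totally isotropic subspaces of half
dimension, and transversality to $a$ is an open condition.
\end{proof}

\subsection{The matrix groups}

It remains to recognize the groups of the Introduction. For
$A \in M(q,p;\B)$, let $W=\B^q \oplus \B^p$ and
$$
o:=\B^q \oplus 0, \qquad a:=0 \oplus \B^p, \qquad
b:=\{(Av,v) \mid v \in \B^p\}.
$$
The complements of $a$ are the graphs $g_X:=\{(u,Xu) \mid u \in \B^q\}$ of the
matrices $X \in M(p,q;\B)$.

\begin{proposition}\label{matrix}
With this notation, the following holds.
\begin{enumerate}
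\item
$X \mapsto g_X$ is an isomorphism of $\Gl_{p,q}(A;\B)$ onto $(C_{ab},o)$. This
group is thus a subgroup of the monoid $\cX$.
\item
Let $p=q=n$ and $A^*=\eps A$, and give $W$ the form
$$
\form{(u,v)}{(u',v')}_A := v^*u' + \eps\, u^*v' - v^*Av' .
$$
Then $b=a^\perp$, and $X \mapsto g_X$ is an isomorphism of $\UU_n^\eps(A;\B)$
onto $(\cG(a),o)$. This group is thus a subgroup of the monoid $\cY$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $g_X \top b$ if and only if $1-AX$ is invertible. The chains for
$(g_X,a,o,b,g_Z)$ are the triples
$$
(w,Xw), \quad (-w,0), \quad (u,Zu) \qquad \mbox{with } w=(1-AZ)u ,
$$
and such a triple has sum $(u,(X \cdot_A Z)u)$.

(2) The form is $\eps$-Hermitian and has an invertible Gram matrix. From
$\form{(0,v)}{(u',v')}_A=v^*(u'-Av')$ we get $a^\perp=b$. Moreover,
$$
\form{(u,Xu)}{(u',Xu')}_A=u^*(X^*+\eps X-X^*AX)u' ,
$$
so the $n$-dimensional subspace $g_X$ is Lagrangian exactly when
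$X^*+\eps X=X^*AX$. As $\cG(a)=\cY \cap C_{ab}$, the claim follows from (1).
\end{proof}

\begin{remark}
If $A=C+\eps C^*$, then $(u,v) \mapsto (u+Cv,v)$ is an isometry from
$\form{\cdot}{\cdot}_0$ to $\form{\cdot}{\cdot}_A$. In characteristic different
from $2$ we may take $C=A/2$. Hence, for fixed $n$ and $\eps$, a single
Lagrangian variety completes all the homotopes, and only the parameter $a$
varies.
\end{remark}

\section{Beyond finite dimension}

Let $H=\ell^2$ over $\B=\R$ or $\C$, with scalar product $(\cdot|\cdot)$, and
let $W=H \oplus H$ carry the form
$$
\form{(u,v)}{(u',v')}:=(v|u')+\eps\,(u|v').
$$
Up to sign, these are the two forms of \cite{BeKi10b}, Section 4.3. It is
conjectured at the end of Chapter 5 of that paper that part (2) of Theorem
\ref{main} persists in this setting, so that the Lagrangians again form
semitorsors. For closed subspaces, our proof does carry over when $T$ has
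closed range, since the form induced on that range is then continuous by the
open mapping theorem. In general, however, the conjecture fails, even if one
replaces $\Gamma$ by its closure.

\begin{proposition}
For either sign $\eps$, there are Lagrangians $x,y,z,a \subset W$ such that
$\Gamma(x,a,y,a,z)$ is closed but not Lagrangian.
\end{proposition}

\begin{proof}
Let $S$ be an unbounded, densely defined operator with $S^*=-\eps S$, for
instance the orthogonal sum of the blocks
$\left(\begin{smallmatrix} 0 & k \\ -\eps k & 0 \end{smallmatrix}\right)$,
$k \geq 1$, on its maximal domain. Choose $e \in H$ outside the domain of $S$,
and let $H_0 \subset H$ be the hyperplane orthogonal to $e$. The subspaces
$$
x:=\mbox{graph of } S, \qquad y:=H \oplus 0, \qquad z:=e\B \oplus H_0, \qquad
a:=0 \oplus H
$$
are Lagrangian; for $x$ this is the condition $S^*=-\eps S$. A chain for
$(x,a,y,a,z)$ has the form $(u,Su)$, $(-u,0)$, $(u,h)$, with $h \in H_0$ and
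with $u$ both in $e\B$ and in the domain of $S$. Hence $u=0$, and
$\Gamma(x,a,y,a,z)=0 \oplus H_0$. This subspace is closed, and its orthogonal
complement is the strictly larger space $e\B \oplus H$.
\end{proof}

\end{document}
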